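\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newtheorem{algorithm}[thm]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\EXP}{\mathrm{EXP}}

\title{The Complexity of Computing the Capacity of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a deterministic algorithm that computes the fixed-order Markov capacity of every finite-state channel with exponential accuracy in polynomial time. It needs no concavity, positivity or mixing, and its running time depends on the transition probabilities only through their bit length. We also show that the order has to be fixed. For a one-parameter family of channels with fixed alphabets and with all transition probabilities bounded away from zero, computing $n$ bits of the Shannon capacity is NEXP-hard. For this family, exponential accuracy in polynomial time is impossible, and so is polynomial accuracy in polynomial time unless $\EXP=\NEXP$.
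\end{abstract}

\section{Introduction}

The capacity of a discrete memoryless channel is the maximum of an explicit concave function, and the Blahut-Arimoto algorithm~\cite{ar72,bl72} finds it. For a finite-state channel, the mutual information rate involves entropy rates of hidden Markov chains, for which no closed form is known in general~\cite{bla57}. Even over Markov inputs of a fixed order, the rate need not be concave in the transition probabilities of the input.

Most algorithms address this fixed-order problem. The generalized Blahut-Arimoto algorithm~\cite{ka01,vo08} and the stochastic approximation algorithm of Han~\cite{han15} are implemented with randomization, and they are known to reach the maximum under concavity assumptions. The work closest to ours is that of Wu, Han, Anantharam and Marcus~\cite{wham}. They assume that the channel has positive transition probabilities, that the allowed input transitions form a primitive pattern and are bounded away from zero, and that the rate is strongly concave with an interior maximum. Their deterministic algorithm then has polynomial accuracy in polynomial time~\cite[Theorem 3.12]{wham}. They obtain exponential accuracy in polynomial time for two special examples, and local convergence without concavity.

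There are also fast methods for evaluating a single entropy rate or Lyapunov exponent under structural assumptions. These include transfer operator methods for positive matrices~\cite{po11,jm19} and for non-negative $2\times2$ matrices~\cite{al25}, and series expansions for chains with unambiguous symbols~\cite{mu14}. A global maximization needs more, namely an approximation that is uniform in the parameters. The entropy rate is analytic under positivity assumptions~\cite{hm06}, but it is singular at parts of the boundary, for instance when transitions become rare~\cite{pq10}.

In this paper, we first remove all the above assumptions and obtain exponential accuracy. For fixed alphabet sizes and a fixed order, the Markov capacity of any finite-state channel can be computed within $2^{-n}$ in time polynomial in $n$ and the bit length of the channel (Theorem~\ref{markov}). The reason is that a single rational function of degree polynomial in $n$ approximates, within $2^{-n}$, the entropy rates of all hidden Markov chains of a given size (Theorem~\ref{rational}). We construct it by fitting the solution of a discounted equation in least squares, an idea from approximate dynamic programming~\cite{ss85}. Our nodes and poles cluster geometrically, as in Newman's approximation of $|x|$~\cite{ne64}.

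It is natural to ask for the same result for the Shannon capacity. Elkouss and P\'erez-Garc\'ia~\cite{ep18} showed that this capacity is uncomputable for channels with long-term memory (see also~\cite{bsp20}), and they asked how the cost of computing it depends on the time scale of the memory. For the positive channels of~\cite{wham} it is computable. We show that computing $n$ bits of it is NEXP-hard, even when the alphabets are fixed and the channel forgets its state at a fixed exponential rate (Theorem~\ref{hard}). The same holds for the Markov capacity when the order is part of the input. Unless $\EXP=\NEXP$, there is even a single indecomposable channel whose capacity is not a polynomial-time computable number (Theorem~\ref{single}).

These reductions borrow several devices. The division of the input into a control part, which drives a probabilistic automaton, and a data part is from~\cite{ep18}. The simulation of a weighted automaton by a probabilistic one goes back to Turakainen~\cite{tu69}, and numerical tests for the equality of words are standard in that area~\cite{bc03}. The hardness of realizing prescribed pair correlations is due to Pitowsky~\cite{pi91}. Related results on the digits of ground energy densities appear in~\cite{ai22,wc22}. Our additional step is to use the output entropy to enforce constraints at distances exponentially larger than those that the channel state can check.

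Section~\ref{model} fixes the channel model. Section~\ref{fixed} presents the algorithm, which is analyzed in Section~\ref{conv} and applied to the Markov capacity in Section~\ref{appl}. Section~\ref{unfixed} constructs the hard family of channels, whose capacity is estimated in Section~\ref{capan}. The single channel is treated in Section~\ref{onechannel}.

Logarithms are natural unless a base is shown.

\section{Channel Model and Problem Formulation}\label{model}

A finite-state channel with input, output and state alphabets $\mathcal X,\mathcal Y,\mathcal S$ is a stochastic kernel $W(y,s'|x,s)$. We call it \emph{positive} if $W(y,s'|x,s)=p(y|x,s)p(s'|x,s)$ with both factors everywhere positive. These are the channels of~\cite{wham}.

Fix an order $m\ge0$, a possibly empty set $\mathcal F\subseteq\mathcal X^{m+1}$ of forbidden words, and $\delta\ge0$. Let $\Theta$ be the set of pairs $\theta=(P,\pi)$, where $P(x|u)$ is a stochastic kernel from $\mathcal X^m$ to $\mathcal X$ and $\pi$ is a probability vector on $\mathcal X^m\times\mathcal S$, such that:
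\begin{enumerate}
\item[(\ref{model}.$a$)] $P(x|u)\ge\delta$ if $ux\notin\mathcal F$, and $\pi(u,s)P(x|u)=0$ for all $s$ if $ux\in\mathcal F$;
\item[(\ref{model}.$b$)] $\pi$ is stationary for the Markov chain $(X_{t-m+1}^t,S_t)$ generated by $P$ and $W$.
\end{enumerate}
We assume that the compact set $\Theta$ is non-empty. The \emph{Markov capacity} is
$$
C_m=\max_{\theta\in\Theta}I(\theta),\qquad I(\theta)=\lim_{T\to\infty}\frac1T I(X_1^T;Y_1^T).
$$
The setting of~\cite{wham} is the case where $W$ is positive, $\delta>0$, and the allowed transitions form a primitive pattern. For a decomposable channel, our definition selects the best stationary regime.

If $p(s'|x,s)>0$ throughout, the channel is indecomposable. Its \emph{Shannon capacity} is then
$$
C=\lim_{T\to\infty}\frac1T\max_{X_1^T}I(X_1^T;Y_1^T),
$$
for any initial state independent of the input~\cite[Sections 4.6 and 5.9]{ga68}, and $C_m\le C$.

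Let $\mathcal H_{d,r}$ be the set of pairs $(A,\pi)$, where $A=(A_1,\dots,A_r)$ consists of non-negative $d\times d$ matrices with stochastic sum, and $\pi$ is a stationary probability vector of that sum. Such a pair defines a stationary hidden Markov chain $Y$ by
$$
\Pr(Y_1^t=y)=\pi A_y\mathbf 1,\qquad A_y=A_{y_1}\cdots A_{y_t},
$$
where $\mathbf 1$ is the all-one vector. Its entropy rate $h=h(A,\pi)\le\log r$ satisfies
\begin{equation}\label{block}
th\le H(Y_1^t)\le th+\log d .
\end{equation}
Indeed, let $S_0$ denote the initial hidden state. Then $H(Y_1^t)$ is subadditive, $H(Y_1^t|S_0)$ is superadditive by the Markov property, and the two differ by at most $\log d$.

For $\theta\in\Theta$, each of $X$, $Y$ and $(X,Y)$ is such a chain, with $d=|\mathcal X|^m|\mathcal S|$. The matrix entries are sums of products $P(x|u)W(y,s'|x,s)$, and
\begin{equation}\label{three}
I(\theta)=h(X)+h(Y)-h(X,Y).
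\end{equation}

Running times count bit operations. Rational numbers are written in binary, and the precision parameter $n$ is written in unary.

\section{The Algorithm: with Fixed Order}\label{fixed}

In this section $d$ and $r$ are fixed. The constants in $O(\cdot)$ depend only on $d$ and $r$, and can be computed from them. Put $\eta(u)=-u\log u$, with $\eta(0)=0$. A \emph{ridge sum} is a function on $[0,\infty)^d$ of the form
$$
F(z)=\sum_j c_j\,\eta(\ip z{a_j}),\qquad a_j\in[0,1]^d,\quad\sum_j|c_j|<\infty .
$$
Let $\|F\|_*$ be the infimum of $\sum_j|c_j|$ over all such representations, and let $\|F\|_\infty$ be the maximum of $|F|$ on $[0,1]^d$. For $(A,\pi)\in\mathcal H_{d,r}$, define
$$
(\cL F)(z)=\sum_{y=1}^rF(zA_y),\qquad H_0(z)=\eta(\ip z{\mathbf 1}),\qquad H_t=\cL^tH_0 .
$$
Then $H_t(\pi)=H(Y_1^t)$. Since $\ip{zA_y}a=\ip z{A_ya}$ and $A_y$ maps the column vectors of $[0,1]^d$ into $[0,1]^d$, we have $\|\cL F\|_*\le r\|F\|_*$.

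We need three lemmas. The first shows that the relevant norms grow only linearly in $t$. This will take the place of a mixing assumption.

\begin{lem}\label{linear}
For all $t\ge0$ and every ridge sum $F$,
$$
\|H_t\|_*\le d(1+5t\log r),\qquad |(\cL^tF)(\pi)|\le(1+5t\log r)\|F\|_\infty .
$$
\end{lem}

\begin{proof}
We have $\eta(\lambda u)=\lambda\eta(u)+u\eta(\lambda)$ and $u\log2=2\eta(u/2)-\eta(u)$. So for each $\lambda\in[0,1]$ there are numbers $\alpha,\beta$ such that
\begin{equation}\label{scale}
\eta(\lambda u)=\alpha\eta(u)+\beta\eta(u/2)\quad\text{for all }u\ge0,\qquad|\alpha|+|\beta|\le\lambda+5\eta(\lambda).
\end{equation}
Write $H_t(z)=\sum_y\eta(\ip z{a_y})$, where $y$ runs over words of length $t$ and $a_y=A_y\mathbf1$. Applying (\ref{scale}) to each term, with $\lambda$ the largest entry of $a_y$, gives
$$
\|H_t\|_*\le\sum_{i=1}^d\sum_y\big(a_y(i)+5\eta(a_y(i))\big)\le d(1+5t\log r),
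$$
because $(a_y(i))_y$ is a probability vector for each $i$.

By (\ref{scale}), we also have $F(\lambda z)=\alpha F(z)+\beta F(z/2)$. Write $\pi A_y=\lambda_yz_y$, with $\lambda_y=\Pr(Y_1^t=y)$ and $z_y$ a probability vector. Then $|F(\pi A_y)|\le(\lambda_y+5\eta(\lambda_y))\|F\|_\infty$, and summing over $y$ gives the second bound.
\end{proof}

For an integer $k\ge2$, set
$$
\tau=2^{-k},\qquad\gamma=1-\tau,\qquad\Lambda=2^{dk},\qquad\varepsilon=2^{-(2d+4)k}.
$$

\begin{lem}\label{grid}
In time polynomial in $k$, one can construct a set $G\subset[0,1]^d$ of $O(k^{2d})$ rational points with the following property. For each $a\in[0,1]^d$ there are real weights $w_g(a)$, $g\in G$, such that $\sum_g|w_g(a)|\le\Lambda$ and
$$
\Big|\eta(\ip za)-\sum_{g\in G}w_g(a)\,\eta(\ip zg)\Big|=O(\varepsilon)\qquad\text{for all }z\in[0,d]^d .
$$
\end{lem}

\begin{proof}
Let $p=3d+4$. For $0\le j<2pk$, cut $[2^{-j-1},2^{-j}]$ into $2^p$ equal intervals. Place $k$ equally spaced nodes in each interval, including its endpoints, and add the node $0$. This gives $O(k^2)$ nodes. We approximate a function at $u\ge2^{-2pk}$ by Lagrange interpolation on an interval containing $u$, and at $u<2^{-2pk}$ by its value at $0$.

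The absolute values of the weights sum to at most $2^k$. Indeed, after rescaling the nodes to $0,\dots,k-1$, we have $\prod_{i\ne j}|u-i|\le(k-1)!$ for $u\in[0,k-1]$. So the $j$-th Lagrange polynomial is at most $\binom{k-1}j$ in absolute value.

Now let $f(u)=\eta(\alpha u+\beta)$ with $0\le\alpha\le d$ and $0\le\beta\le d^2$. Then $|f^{(k)}(u)|\le(k-2)!\,d\,u^{1-k}$. An interval with left endpoint $b$ has length at most $2^{-p}b$, so the interpolation error on it is at most $d\,b^{1-k}(2^{-p}b)^k\le d\,2^{-pk}$. For $u<2^{-2pk}$ the error is also $O(2^{-pk})$, since $\eta$ is $\frac12$-H\"older on bounded intervals.

Let $G$ be the $d$-th Cartesian power of the set of nodes, and apply the rule to one coordinate of $a$ after another. The total weight is at most $2^{dk}$, and the error is $O(2^{dk}2^{-pk})=O(\varepsilon)$.
\end{proof}

\begin{lem}\label{eta}
In time polynomial in $k$, one can construct a rational function $\tilde\eta$ with rational coefficients and degree $O(k^2)$, whose denominator is positive on $[0,\infty)$, such that $|\eta-\tilde\eta|\le\varepsilon$ on $[0,d]$.
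\end{lem}

\begin{proof}
For a positive integer $J$, telescoping gives
$$
-\log(u+2^{-J})=-\sum_{j=-J}^{J-1}\log\Big(1-\frac{2^j}{u+2^{j+1}}\Big)-J\log2-\log(1+2^{-J}u).
$$
Define
$$
\tilde\eta(u)=u\sum_{i=1}^J\frac1i\bigg[\sum_{j=-J}^{J-1}\Big(\frac{2^j}{u+2^{j+1}}\Big)^i-J2^{-i}\bigg].
$$
Each logarithmic series truncated here has argument at most $1/2$, hence a tail of at most $2^{-J}$. Also $|\eta(u)+u\log(u+2^{-J})|\le2^{-J}$. The error on $[0,d]$ is therefore $O(J2^{-J})$, and some $J=O(k)$ suffices.
\end{proof}

In the following algorithm, the entries of $A$ and $\pi$ are indeterminates.

\begin{algorithm}\label{algo} (A rational approximation of the entropy rate)

\textbf{Step $0$.} Given $k$, construct $G$ and $\tilde\eta$ as in Lemmas~\ref{grid} and~\ref{eta}.

\textbf{Step $1$.} For $g,g'\in G$, set
$$
M_{g,g'}=\tilde\eta(\ip g{g'})-\gamma\sum_{y=1}^r\tilde\eta(\ip g{A_yg'}),\qquad b_g=\tilde\eta(\ip g{\mathbf1}).
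$$

\textbf{Step $2$.} Compute $\hat c=(M^TM+\varepsilon^2\mathbb I)^{-1}M^Tb$ by Cramer's rule, where $\mathbb I$ is the identity matrix.

\textbf{Step $3$.} Output $\hat h_k(A,\pi)=\tau^2\sum_{g\in G}\hat c_g\,\tilde\eta(\ip\pi g)$.
\end{algorithm}

\begin{rem}
The discount factor $\gamma$ corresponds to a block length of about $2^k$. The degree of $\hat h_k$ is nevertheless polynomial in $k$, because it is governed by the size of the linear system and not by the block length.
\end{rem}

\subsection{Convergence Analysis}\label{conv}

\begin{thm}\label{rational}
Algorithm~\ref{algo} runs in time polynomial in $k$. Its output is a quotient of integer polynomials of degree polynomial in $k$, with denominator positive on $\mathcal H_{d,r}$, and
$$
\sup_{(A,\pi)\in\mathcal H_{d,r}}|h(A,\pi)-\hat h_k(A,\pi)|=O(2^{-k}).
$$
\end{thm}

\begin{proof}
Fix $(A,\pi)\in\mathcal H_{d,r}$. The \emph{residual} of a ridge sum $F$ is $R=H_0+\gamma\cL F-F$. For $c\in\mathbb R^G$, let $F_c(z)=\sum_gc_g\eta(\ip zg)$, and let $R_c$ be its residual. The proof has four steps.

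\textbf{Step 1: A small residual determines $h$.} Let $F^*=\sum_{t\ge0}\gamma^tH_t$. By Lemma~\ref{linear}, $F^*$ is a ridge sum with $\|F^*\|_*=O(\tau^{-2})$, and its residual is zero. By (\ref{block}),
$$
\gamma h\le\tau^2F^*(\pi)\le\gamma h+\tau\log d .
$$
For any ridge sum $F$ with residual $R$, we have
$$
\sum_{t<T}\gamma^t\cL^tR=\sum_{t<T}\gamma^tH_t+\gamma^T\cL^TF-F .
$$
Evaluate this at $\pi$ and let $T\to\infty$. Lemma~\ref{linear} gives $|F^*(\pi)-F(\pi)|=O(\tau^{-2}\|R\|_\infty)$, and hence
\begin{equation}\label{apost}
|h-\tau^2F(\pi)|=O(\tau+\|R\|_\infty).
\end{equation}

\textbf{Step 2: Some $F_c$ has a small residual.} Apply Lemma~\ref{grid} to every term in a representation of $F^*$ of total weight $O(\tau^{-2})$. This yields $c^*\in\mathbb R^G$ with $\|c^*\|_1=O(\tau^{-2}\Lambda)$ and $|F^*-F_{c^*}|=O(\tau^{-2}\varepsilon)$ on $[0,d]^d$. Now
$$
R_{c^*}=(F^*-F_{c^*})-\gamma\cL(F^*-F_{c^*}),
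$$
and $zA_y\in[0,d]^d$ whenever $z\in[0,1]^d$. Thus $\|R_{c^*}\|_\infty=O(\tau^{-2}\varepsilon)$.

\textbf{Step 3: The computed $F_{\hat c}$ has a small residual.} All arguments of $\tilde\eta$ in the algorithm lie in $[0,d]$. So, for every $c\in\mathbb R^G$ and $g\in G$,
\begin{equation}\label{collocate}
|(b-Mc)_g-R_c(g)|=O\big(\varepsilon(1+\|c\|_1)\big).
\end{equation}
The vector $\hat c$ minimizes $\|b-Mc\|_2^2+\varepsilon^2\|c\|_2^2$. Comparing it with $c^*$, we obtain
$$
\|b-M\hat c\|_2+\varepsilon\|\hat c\|_2=O(|G|^{1/2}\tau^{-2}\Lambda\varepsilon).
$$
Hence $\|\hat c\|_1=O(|G|\tau^{-2}\Lambda)$, and (\ref{collocate}) gives $\max_{g\in G}|R_{\hat c}(g)|=O(|G|\tau^{-2}\Lambda\varepsilon)$.

Moreover, $R_{\hat c}$ is a ridge sum with $\|R_{\hat c}\|_*=O(1+\|\hat c\|_1)$. Applying Lemma~\ref{grid} to each of its terms, with the roles of $z$ and $a$ exchanged, we get
$$
\|R_{\hat c}\|_\infty\le\Lambda\max_{g\in G}|R_{\hat c}(g)|+O(\varepsilon\|R_{\hat c}\|_*)=O(|G|\tau^{-2}\Lambda^2\varepsilon)=O(k^{2d}2^{-2k}).
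$$
Finally, $|\hat h_k-\tau^2F_{\hat c}(\pi)|\le\tau^2\varepsilon\|\hat c\|_1=O(2^{-k})$. The error bound now follows from (\ref{apost}).

\textbf{Step 4: Running time.} The algorithm evaluates $\tilde\eta$ at $O(|G|^2)$ affine forms in a fixed number of indeterminates. The product of the resulting denominators is a common denominator. It is positive on $\mathcal H_{d,r}$, and its degree and bit length are polynomial in $k$. After clearing it, Cramer's rule requires determinants of polynomial size, whose entries have polynomial degree and bit length. Since the number of indeterminates is fixed, these determinants can be computed in polynomial time by evaluation and interpolation. The only new denominator comes from $\det(M^TM+\varepsilon^2\mathbb I)$, which is positive.
\end{proof}

\subsection{Application of Algorithm~\ref{algo}}\label{appl}

We use the following standard result~\cite[Chapter 13]{bpr06}. For a fixed number of variables, there is a deterministic algorithm that decides whether a system of polynomial equations and inequalities with integer coefficients has a real solution, and if so returns one with real algebraic coordinates. Its running time is polynomial in the number of polynomials, their degrees and the bit lengths of their coefficients.

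\begin{thm}\label{markov}
Fix $|\mathcal X|$, $|\mathcal Y|$, $|\mathcal S|$ and $m$. There is a deterministic algorithm that, given any rational channel $W$, a set $\mathcal F$, a rational $\delta\ge0$ and $n$, returns a rational number $c$ and an algebraic point $\theta\in\Theta$ with
$$
|C_m-c|\le2^{-n},\qquad I(\theta)\ge C_m-2^{-n}.
$$
Its running time is polynomial in $n$ and the bit length of $(W,\delta)$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{rational}, with $k=n+O(1)$, to the three terms of (\ref{three}), and substitute the matrices determined by $P$ and $W$. In polynomial time, this gives a rational function $\Phi(\theta)$ whose denominator is positive on $\Theta$ and which satisfies $|\Phi-I|\le2^{-n-2}$ on $\Theta$. As $n$ is arbitrary, $I$ is continuous and its maximum is attained.

For rational $c$, the condition ``$\theta\in\Theta$ and $\Phi(\theta)\ge c$'' is a polynomial system in a fixed number of variables. By $n+O(1)$ bisection steps, we find $c$ with $c\le\max_\Theta\Phi\le c+2^{-n-1}$, together with a point $\theta\in\Theta$ at which $\Phi(\theta)\ge c$. Both claimed inequalities follow.
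\end{proof}

\begin{rem}
A positive channel with real entries can be rounded first. Suppose that $W'$ differs from it by at most $\epsilon$ in each entry, and drive both channels by the same stationary input. They can be coupled so that, at each step, their states merge with probability bounded below and separate with probability $O(\epsilon)$. The two laws of $(X_1^t,Y_1^t)$ are then within $O(t\epsilon)$ in total variation. Taking $t=\lceil\epsilon^{-1/2}\rceil$ and using (\ref{block}) and Fano's inequality, we see that the information rates differ by $O(\epsilon^{1/2})$, with a constant depending on the channel and $m$. So $O(n)$ bits of each entry suffice, and Theorem~\ref{markov} covers all the channels of~\cite[Theorem 3.12]{wham}.
\end{rem}

\begin{rem}
The exponent in the running time grows with $|\mathcal X|^m|\mathcal S|$, and we make no claim of practical efficiency. The next section shows that the dependence on $m$ cannot be polynomial, and cannot be singly exponential unless $\EXP=\NEXP$.
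\end{rem}

\section{The Lower Bound: without Fixed Order}\label{unfixed}

Recall that EXP and NEXP are the classes of problems solvable in deterministic and nondeterministic time $2^{\mathrm{poly}(\ell)}$, respectively, on inputs of length $\ell$. We reduce from \textsc{Succinct 3SAT}, which is NEXP-complete~\cite{py86}. An instance is a circuit $\omega$ describing a formula with three literals in each clause, and the question is whether the formula is satisfiable. The formula has $J\le2^{\mathrm{poly}(|\omega|)}$ literal occurrences, listed clause by clause. The circuit returns the variable and the sign of the $i$-th occurrence.

Our channel will check the clauses one at a time. It cannot check that distant occurrences of a variable receive the same value, so we first express this condition through correlations.

Put $p_i=i+2Ji^2$ for $1\le i\le J$. For $i<j$, the difference $p_j-p_i$ determines $j-i$ (by reduction modulo $2J$) and then $j^2-i^2$. Hence these differences are all distinct. A \emph{slot} is a word in $\{-1,0,1\}^{2p_J}$ of one of the following $K=1+\binom J2$ types.
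\begin{itemize}
\item Type $0$. The nonzero entries are exactly those at $p_1,\dots,p_J$, and they equal $e\xi_1,\dots,e\xi_J$ for some sign $e$. Here $\xi_i=\pm1$ is a truth value given to the variable at occurrence $i$, and these values make some literal of every clause true. They need not be consistent between occurrences.
\item Type $(i,j)$, for $i<j$. The nonzero entries are exactly those at $p_i$ and $p_j$. They must be opposite if occurrences $i$ and $j$ involve the same variable.
\end{itemize}
Order the types, with type $0$ first and the pairs in lexicographic order. Let $N=2p_JK$. A word $a\in\{-1,0,1\}^N$ is \emph{admissible} if it consists of $K$ slots whose types form a cyclic shift of this order. Every admissible word has exactly $J^2$ nonzero entries. Let $\mathcal K$ be the set of differences $p_j-p_i$ for which $i<j$ involve the same variable.

\begin{lem}\label{words}
\begin{enumerate}
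\item[(a)] If the formula is satisfiable, there is a random admissible word with $\E a_t=0$ and $\E a_ta_{t'}=0$ for all $t\ne t'$.
\item[(b)] Otherwise, every admissible word satisfies $\sum_{\kappa\in\mathcal K}\sum_{t\le N-\kappa}a_ta_{t+\kappa}\le-2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(a)$, let $\xi_1,\dots,\xi_J$ come from a satisfying assignment. Choose the shift uniformly, and choose an independent uniform sign $e$ for each slot. Use the entries $e\xi_i$ in type $0$, and the entries $e,-e\xi_i\xi_j$ in type $(i,j)$. The signs make all means, and all correlations between different slots, vanish. Within a given slot the type is uniform, so the correlation between positions $p_i$ and $p_j$ is $(\xi_i\xi_j-\xi_i\xi_j)/K=0$.

For $(b)$, nonzero entries in different slots are more than $p_J$ apart. So the lag $p_j-p_i\in\mathcal K$ occurs just twice, once in type $0$ and once in type $(i,j)$, and it contributes $\xi_i\xi_j-1\le0$. Since the formula is unsatisfiable, at least one of these contributions is $-2$.
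\end{proof}

An admissible word can be generated from left to right while storing only the position modulo $N$, the shift, one sign, and a bit recording whether the current clause is already satisfied. The stored sign is $e$ in type $0$, and the first nonzero entry in type $(i,j)$. It is guessed at the start of the slot. Taking these data as vertices, we obtain a directed graph with edge labels in $\{-1,0,1\}$ and the following properties.
\begin{enumerate}
\item[(\ref{unfixed}.$a$)] Vertices are bit strings of a common length polynomial in $|\omega|$. Whether $(v,a,v')$ is an edge can be decided in polynomial time, given $\omega$.
\item[(\ref{unfixed}.$b$)] Each edge advances the position by one modulo $N$, and there is a single vertex with position $0$, the \emph{root}. The paths of length $N$ from the root, which we call \emph{cycles}, carry exactly the admissible words.
\item[(\ref{unfixed}.$c$)] The random word of Lemma~\ref{words}$(a)$ is produced by a random walk from the root in which the law of the next edge depends only on the current vertex.
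\end{enumerate}

We next test paths in this graph by an automaton of fixed size. A \emph{rational series} is a function on words of the form $f(w)=uB_{w_1}\cdots B_{w_{|w|}}v$, where $u$, $v$ and the matrices $B_x$ have rational entries. Direct sums and Kronecker products show that rational series are closed under pointwise sums and products. They include the indicators of regular languages, letter counts, and $w\mapsto B^{|w|}$ for an integer $B$.

For a word $x$ with digits in $\{1,\dots,B-2\}$, put $[x]=\sum_ix_iB^{-i}$. If a deterministic finite automaton reads $w$ and writes a word $p(w)$, at most one digit per letter, then $[p(w)]$ is a rational series. To see this, keep the current power of $B^{-1}$ and the partial sum in two coordinates for each state of the automaton. We also note that
\begin{equation}\label{sep}
|[x]-[x']|\ge B^{-\ell-1}\qquad\text{if }x\ne x'\text{ and }|x|\le\ell .
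\end{equation}
If $|x'|\le\ell$, the two numbers are distinct multiples of $B^{-\ell}$. Otherwise, the fractional part of $B^\ell[x']$ lies in $[1/B,1-1/B]$.

\begin{lem}\label{records}
There are an alphabet $\Gamma$ and rational series $Q_0,Q_1,Q_2,\varphi$ over $\Gamma\cup\{\#\}$, independent of $\omega$ and with $|\varphi|\le1$, for which the following holds. From $\omega$ one can compute in polynomial time a rational $\alpha\in[0,1]$ and an integer $L$ with $\log_2N\le L\le\mathrm{poly}(|\omega|)$. The edges of the graph are encoded by distinct words in $\Gamma^{L-1}$, called \emph{records}. Call $w$ \emph{legal} if $w=r\#r'$, where $r,r'$ are the records of two consecutive edges, and put $f_\alpha=Q_0+\alpha Q_1+\alpha^2Q_2$. Then:
\begin{enumerate}
\item[(a)] if $w$ is legal, then $f_\alpha(w)=1$ and $\varphi(w)$ is the label of the second edge;
\item[(b)] if $w$ is not legal, then $f_\alpha(w)\le-1$.
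\end{enumerate}
\end{lem}

\begin{proof}
Fix a deterministic one-tape Turing machine that decides the edge relation on input $(\omega,v,a,v')$. Let $q=\mathrm{poly}(|\omega|)$ exceed its time, its space and the input length. A halted configuration is regarded as its own successor. The record of an edge is its computation table, written as $q$ rows of $q$ letters. Row $i$ carries configuration $i-1$ on an upper track and configuration $i$ on a lower track. The last letter of each row is marked, and the letters of the first and last rows are flagged. Set $L=q^2+1$.

The \emph{shape} of a table is its first upper row, with the symbols of $v,a,v'$ replaced by a placeholder, followed by one symbol for each further row. All records have the same shape $x_\omega$, and we put $\alpha=[x_\omega]$, for a fixed and sufficiently large base $B$.

A word $w$ is legal exactly when it passes the following four tests.
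\begin{enumerate}
\item[(i)] It has the form $r\#r'$, with both parts correctly divided into rows and flagged. In each part, the first upper row is an initial configuration, each lower row is the successor of the row above it, and the last lower row is accepting.
\item[(ii)] In each part, the concatenation of all upper rows but the first equals that of all lower rows but the last, end marks included.
\item[(iii)] The field $v'$ of $r$ equals the field $v$ of $r'$.
\item[(iv)] Both parts have shape $x_\omega$.
\end{enumerate}
Test (i) defines a fixed regular language $\mathcal R$. Tests (ii) and (iii) are three equalities $p_i(w)=p_i'(w)$, and test (iv) consists of two equalities $p_i(w)=x_\omega$. Here all the words $p_i(w),p_i'(w)$ are written by fixed automata as above. Define
$$
\mathrm{pen}(w)=1_{\{w\notin\mathcal R\}}+B^{2|w|+2}\bigg(\sum_{i=1}^3\big([p_i(w)]-[p_i'(w)]\big)^2+\sum_{i=4}^5\big([p_i(w)]-\alpha\big)^2\bigg).
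$$
This is zero on legal words, and by (\ref{sep}) it is at least $1$ on all other words. Take $f_\alpha=1-2\,\mathrm{pen}$. Let $\varphi(w)$ be the field $a$ of $r'$ if $w\in\mathcal R$, and $0$ otherwise.
\end{proof}

The next lemma realizes a rational series with positive transition probabilities. A \emph{register} consists of a finite state set, a stochastic matrix for each letter, a reset distribution, and a real readout function on the states.

\begin{lem}\label{register}
Let $f(w)=uB_{w_1}\cdots B_{w_{|w|}}v$ have dimension $d$, with all entries bounded in absolute value by $b\ge1$, and let $0<\lambda\le1/(4db)$. There is a register whose transition and reset probabilities are at least $1/(4d)$, whose readout lies in $[-1/4,1/4]$, and whose expected readout after a reset followed by $w$ is $\lambda^{|w|+2}f(w)$. Only the readout depends on $v$.
\end{lem}

\begin{proof}
Use the states $(i,e)$, with $1\le i\le d$ and $e=\pm1$. Define the reset probabilities, the transition probabilities under the letter $x$, and the readout by
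$$
\frac1{2d}+\frac\lambda2\,e\,u_i,\qquad\frac1{2d}+\frac\lambda2\,ee'B_x(i,i'),\qquad\lambda\,e\,v_i ,
$$
respectively. The row vector with entries $\Pr(i,1)-\Pr(i,-1)$ equals $\lambda u$ after a reset, and the letter $x$ multiplies it by $\lambda B_x$.
\end{proof}

We now define the channel $W_\alpha$ for $\alpha\in[0,1]$. Represent $f_\alpha$ as a direct sum, so that $\alpha$ appears only in the final vector. Fix a rational $\lambda\le1/8$ for which Lemma~\ref{register} applies to $\varphi$ and to all the $f_\alpha$.

\emph{Input.} The input is $X_t=(c_t,D_t)$, with a control letter $c_t\in\Gamma\cup\{\#_1,\#_2\}$ and a data sign $D_t=\pm1$. We call $\#_1$ and $\#_2$ \emph{markers}.

\emph{State.} For each $j\in\{1,2\}$ there is one register for $f_\alpha$ and one for $\varphi$, and the four registers move independently. The two registers with index $j$ are reset when $c_t=\#_j$. Otherwise they read $c_t$, treating the other marker as $\#$. At time $0$ all registers are reset.

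\emph{Output.} The output $Y_t=(V_t,Z_t)$ is a pair of signs, independent of each other and of $S_t$ given $(X_t,S_{t-1})$. If $c_t\in\Gamma$, their means are $D_t/2$ and $0$. If $c_t=\#_j$, their means are $D_t(1/2+R)$ and $R'$, where $R$ and $R'$ are the readouts at time $t-1$ of the $f_\alpha$-register and the $\varphi$-register with index $j$.

\subsection{Capacity Analysis}\label{capan}

\begin{thm}\label{hard}
The channels $W_\alpha$ are positive and have fixed alphabets. Their transition probabilities are rational polynomials in $\alpha$, bounded below by an absolute positive constant on $[0,1]$. Each of the following problems is NEXP-hard:
\begin{enumerate}
\item[(a)] given a rational $\alpha$ and $n$, compute the Shannon capacity of $W_\alpha$ within $2^{-n}$;
\item[(b)] given also $m$ in unary, compute the unconstrained Markov capacity $C_m$ of $W_\alpha$ within $2^{-n}$.
\end{enumerate}
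Consequently, there is $c>0$ such that neither problem can be solved in time $O(2^{\ell^c})$, where $\ell$ is the input length. Unless $\EXP=\NEXP$, neither can be solved in time $2^{\mathrm{poly}(\ell)}$.
\end{thm}

\begin{proof}
The assertions about the transition probabilities follow from Lemma~\ref{register}. Fix an instance $\omega$, with $\alpha$ and $L$ as in Lemma~\ref{records}. Let
$$
\psi(x)=\tfrac12\big((1+x)\log(1+x)+(1-x)\log(1-x)\big)
$$
be the divergence of a sign with mean $x$ from a uniform sign. Its power series shows that $x^2/2\le\psi(x)\le x^2$ on $[-1,1]$, and that $\psi'(x)\ge x$ on $[0,1)$. Put
$$
\sigma=\lambda^{2L+1},\qquad g=\psi(\tfrac12+\sigma)-\psi(\tfrac12),\qquad\Delta=\frac{\sigma^4}{4N^4L^2},
$$
$$
C^*=\psi(\tfrac12)+\frac gL+\frac{J^2\psi(\sigma)}{NL}.
$$
Since $\lambda\le1/8$ and $N\le2^L$, we have
\begin{equation}\label{small}
g\ge\sigma/2,\qquad8N\sigma\le1,\qquad4N^6L\sigma^2\le1 .
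\end{equation}
We will show that $C_{2L}\ge C^*-\Delta$ if the formula is satisfiable, and that $C\le C^*-2\Delta$ if it is not. The proof has five steps.

\textbf{Step 1: A formula for the mutual information.} If $c_t=\#_j$, the \emph{window} at time $t$ is the word $w$ read by the registers with index $j$ since their previous reset. In this case set
$$
m_t=\tfrac12+\lambda^{|w|+2}f_\alpha(w),\qquad\mu_t=\lambda^{|w|+2}\varphi(w).
$$
At all other times set $m_t=1/2$ and $\mu_t=0$. Note that $m_t\in[1/4,3/4]$. Each register is reset whenever its readout is used. Hence, given the input, all the signs $V_t,Z_t$ are independent, with means $D_tm_t$ and $\mu_t$. It follows that
\begin{equation}\label{MI}
I(X_1^T;Y_1^T)=T\psi(\tfrac12)+\sum_{t=1}^T\E G_t-\mathcal D,\qquad G_t=\psi(m_t)-\psi(\tfrac12)+\psi(\mu_t),
\end{equation}
where $\mathcal D$ is the divergence of the law of $Y_1^T$ from the uniform law.

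Call a marker time \emph{good} if its window is legal. At a good time whose second edge has label $a$, we have $\mu_t=\sigma a$ and $G_t=g+a^2\psi(\sigma)$. At any other marker time,
$$
G_t\le-\tfrac14\lambda^{|w|+2}+\lambda^{2|w|+4}\le0 .
$$
At the remaining times $G_t=0$.

\textbf{Step 2: The satisfiable case.} Run the random walk of (\ref{unfixed}.$c$) indefinitely, and send its records as the control sequence $r_1\#_1r_2\#_2r_3\#_1\cdots$. Let the $D_t$ be independent uniform signs, independent of the walk. All the times $2L,3L,\dots$ are good, so the first two terms of (\ref{MI}) sum to $TC^*+O(1)$, where $O(1)$ is independent of $T$.

The $V_t$ are independent, uniform, and independent of $Z$. The $Z_t$ at non-marker times are also independent uniform signs, and the blocks of $Z$ belonging to different cycles are independent. In each cycle after the first, the $N$ signs at marker times have density $\E\prod_{i=1}^N(1+\sigma a_iz_i)$ with respect to the uniform law. Divergence is at most $\chi^2$-divergence. So, by Parseval's identity and Lemma~\ref{words}$(a)$, the cycle contributes to $\mathcal D$ at most
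$$
\sum_{\emptyset\ne U\subseteq\{1,\dots,N\}}\sigma^{2|U|}\Big(\E\prod_{i\in U}a_i\Big)^2\le\sum_{j\ge3}\binom Nj\sigma^{2j}\le(N\sigma^2)^3 .
$$
The information rate is therefore at least $C^*-N^2\sigma^6/L$, which is at least $C^*-\Delta$ by (\ref{small}).

Since $N$ is even, the two-sided version of this input becomes stationary after an independent uniform time shift modulo $NL$. The shift and the initial state change the mutual information only by $O(1)$. The last $2L$ control letters contain the last complete record, its marker, and all letters sent since, and these determine the law of the next letter. The stationary input is thus Markov of order $2L$, and $C_{2L}\ge C^*-\Delta$.

\textbf{Step 3: The cost of leaving the graph.} Fix an arbitrary input word of length $T$. Every good time is at least $2L$, and two successive good times differ either by exactly $L$ or by at least $2L$. Divide the good times into maximal runs with spacing $L$. If there are $n_0$ good times in $\rho$ runs, then $u=T/L-n_0$ satisfies $u\ge\rho$.

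The second records of the windows in a run form a path in the graph. By (\ref{unfixed}.$b$), all but at most $2N$ edges of this path belong to complete cycles. Let $M$ be the total number of these cycles, and put $n_1=n_0-MN$, so that $n_1\le2Nu$. The cycles occupy disjoint time intervals of length $NL$. The number of times outside these intervals is
$$
T'=T-MNL=L(u+n_1)\le3NLu .
$$
By Step 1 and (\ref{small}),
\begin{align*}
\sum_tG_t&\le n_0g+(MJ^2+n_1)\psi(\sigma)\\
&\le T\big(C^*-\psi(\tfrac12)\big)-u(g-2N\sigma^2)\le T\big(C^*-\psi(\tfrac12)\big)-\frac{\sigma u}4 .
\end{align*}
Hence, for every input distribution,
\begin{equation}\label{upper}
I(X_1^T;Y_1^T)\le TC^*-\frac{\sigma\,\E T'}{12NL}-\mathcal D .
\end{equation}

\textbf{Step 4: The unsatisfiable case.} If $\E T'\ge\sigma^2T/(2N^2L)$, the second term of (\ref{upper}) gives a loss of at least $\sigma^3T/(24N^3L^2)\ge2\Delta T$. So suppose that $\E T'<\sigma^2T/(2N^2L)$.

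If $t$ lies in the interval of a cycle and $\mu_t\ne0$, then $t+\kappa L$ belongs to the same slot for every $\kappa\in\mathcal K$. For $t$ outside these intervals, we use $|\mu_t\mu_{t+\kappa L}|\le1$. Since $|\mathcal K|\le N$, Lemma~\ref{words}$(b)$ shows that every input word satisfies
$$
\sum_{\kappa\in\mathcal K}\sum_{t\le T-\kappa L}\mu_t\mu_{t+\kappa L}\le-2\sigma^2M+NT'\le-\frac{2\sigma^2T}{NL}+2NT' .
$$
Take expectations, and use $\E Z_tZ_{t'}=\E\mu_t\mu_{t'}$ for $t\ne t'$. We find some $\kappa\in\mathcal K$ with
$$
\sum_{t\le T-\kappa L}\E Z_tZ_{t+\kappa L}\le-\frac{\sigma^2T}{N^2L}.
$$
Under the uniform law, the products $Z_tZ_{t+\kappa L}$ for this fixed $\kappa$ are independent uniform signs. Data processing, subadditivity of entropy and the Cauchy-Schwarz inequality now give
$$
\mathcal D\ge\sum_{t\le T-\kappa L}\psi(\E Z_tZ_{t+\kappa L})\ge\frac1{2T}\Big(\frac{\sigma^2T}{N^2L}\Big)^2=2\Delta T .
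$$
In both cases (\ref{upper}) yields $I(X_1^T;Y_1^T)\le T(C^*-2\Delta)$. Thus $C\le C^*-2\Delta$.

\textbf{Step 5: The reduction.} We have $C_{2L}\le C$ and $\Delta\ge2^{-O(L)}$, and $C^*$ can be computed within $\Delta/8$ in polynomial time. So an approximation of either $C$ or $C_{2L}$ to $n=O(L)$ bits, compared with $C^*-3\Delta/2$, decides satisfiability. This proves $(a)$, $(b)$ and the last assertion of the theorem.

Finally, by the time hierarchy theorem, some language in $\EXP$ cannot be decided in time $O(2^k)$ on inputs of length $k$. The reduction maps its instances to inputs of length $O(k^b)$ for some constant $b$, so we may take $c=1/(2b)$.
\end{proof}

\begin{rem}
The bound $2^{\mathrm{poly}(\ell)}$ includes every running time polynomial in the bit length of $\alpha$ and in the reciprocal $2^n$ of the error. So, unless $\EXP=\NEXP$, even polynomial accuracy in polynomial time is impossible for the Shannon capacity of this family.
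\end{rem}

\subsection{A single channel}\label{onechannel}

In Theorem~\ref{hard}, as in Theorem~\ref{markov}, the channel is part of the input. We now place all instances in one channel, at the price of a complexity assumption and one noiseless output coordinate.

\begin{thm}\label{single}
There is an indecomposable channel with rational transition probabilities whose Shannon capacity cannot be computed within $2^{-n}$ in time polynomial in $n$, unless $\EXP=\NEXP$.
\end{thm}

\begin{proof}
By padding, choose a NEXP-complete language $\mathcal A$ decidable in nondeterministic time $2^{O(|\omega|)}$. Number the binary strings by integers $k$, in order of length. Then $\{1^k:k\in\mathcal A\}$ is in NP. Fix a one-tape verifier and an integer $b$ such that $k\in\mathcal A$ exactly when the verifier accepts $1^k$, with some witness, within time and space less than $(k+2)^b$.

Now call a word legal if it is an accepting computation table of this verifier with $(k+2)^b$ rows and columns, where $1^k$ is its input. Legality is expressed by tests (i) and (ii) of Lemma~\ref{records}, applied to a single table, and by two polynomial identities among $k$, the number of rows and the length of the word. Add a new blank letter. The same sum of squares, multiplied by the indicator of a regular language, gives a rational series $f$ that is $0$ on all-blank words (including the empty word), $1$ on legal words, and at most $-1$ on the others. Let $\chi(\ell)=1$ if there is a legal word of length $\ell$, and $\chi(\ell)=0$ otherwise. Then $\chi((k+2)^{2b})=1$ exactly when $k\in\mathcal A$.

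Construct the channel as before, with a single marker and a single register for $f$. Keep the output $V_t$, and let $Z_t$ now be the indicator that $c_t$ is the marker. The state transitions are positive, so the channel is indecomposable. We have
$$
I(X_1^T;Y_1^T)\le H(Z_1^T)+\sum_t\E\psi(m_t),
$$
with equality for independent uniform data signs. The largest value of $\psi(m_t)-\psi(1/2)$ for a window of length $\ell$ is $\chi(\ell)g_\ell$, where $g_\ell=\psi(1/2+\lambda^{\ell+2})-\psi(1/2)$. The windows are disjoint, so they can be filled optimally once the marker times are chosen.

Maximizing over the law of $Z_1^T$ therefore gives $T\psi(1/2)+\log E_T$. Here $E_T$ is the sum, over all marker patterns, of the product of the weights $e^{\chi(\ell)g_\ell}$ of their completed windows. We have
$$
\sum_{T\ge0}E_Tx^T=\frac1{(1-x)(1-\Phi(x))},\qquad\Phi(x)=\sum_{\ell\ge0}e^{\chi(\ell)g_\ell}x^{\ell+1}.
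$$
Hence $C=\psi(1/2)-\log z$, where $\Phi(z)=1$. Since $1\le e^{g_\ell}\le2$, this root lies in $[1/3,1/2]$. The equation $\Phi(z)=1$ can be rewritten as
$$
\sum_{\ell\ge0}\chi(\ell)\,t_\ell=1-\frac z{1-z},\qquad t_\ell=z^{\ell+1}(e^{g_\ell}-1).
$$
The function $x\mapsto e^{\psi(1/2+x)-\psi(1/2)}-1$ is convex and vanishes at $0$, so $t_{\ell+1}\le z\lambda t_\ell\le t_\ell/16$. Also $t_\ell\ge3^{-\ell-1}\lambda^{\ell+2}/2$. Thus $O(\ell)$ bits of $C$ determine $\chi(0),\dots,\chi(\ell)$, one after another, in time polynomial in $\ell$.

If $C$ were computable in polynomial time, we could decide whether $k\in\mathcal A$ in time polynomial in $k$. This would put $\mathcal A$ in $\EXP$.
\end{proof}

\begin{rem}
We do not know whether the channel in Theorem~\ref{single} can be taken positive, or whether the assumption $\EXP\ne\NEXP$ can be dropped there. By Theorem~\ref{markov}, every fixed-order Markov capacity of that channel is computable in polynomial time.
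\end{rem}

\end{document}
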